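\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\norm}[2]{\|{#1}\|_{#2}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{Green's function estimates for singularly perturbed
convection-diffusion problems:\\ general convective fields and general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
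We consider a singularly perturbed convection-diffusion equation in a bounded
domain of any dimension. The convective field is only assumed to be Lipschitz
continuous, so it may have curved streamlines and may vanish. We bound the first-
and second-order derivatives of the Green's function in the $L_1$ norm, in terms of
the diffusion parameter and the $L_1$ norm of the Green's function itself. The
first-order bounds hold with constants independent of the domain. The second-order
bounds hold up to the boundary in convex domains, smooth domains and nonconvex
polyhedra. This extends the estimates of Franz and Kopteva for axis-parallel
convection in a square or a cube, and improves one of them in that setting.
Matching lower bounds are proved for every stable problem, at every point where the
convective field is nonzero.
\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain. The subject of this paper is
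the Green's function of the problem
\begin{subequations}\label{eq:Lu}
\begin{align}
 Lu:=-\eps\Delta u-\Div(a\,u)+b\,u&=f\quad\mbox{in }\Omega,\\
 u&=0\quad\mbox{on }\pt\Omega,
\end{align}
\end{subequations}
where $\eps\in(0,1]$. We require that, for some constant $M\ge1$, the vector field
$a$ and the measurable function $b$ satisfy
\begin{equation}\label{assmns}
 |a(x)-a(x')|\le M|x-x'|,\qquad |b(x)|\le M\qquad\mbox{for }x,x'\in\bar\Omega .
\end{equation}
Thus the streamlines may be curved or closed, they may meet the boundary at any
angle, and stagnation points are allowed.

For small $\eps$, solutions of \eqref{eq:Lu} develop boundary and interior layers
\cite{RST08}. The Green's function concentrates in a thin wake along the streamline
issuing from its pole, and its derivatives along and across the wake have very
different sizes. Bounds on these derivatives in the $L_1$ norm are the main
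analytical input for a posteriori error estimation in the maximum norm.

Such bounds are due to Franz and Kopteva. They treat the unit square \cite{FK12}
and the unit cube \cite{FK3d}, with smooth coefficients and a field
$a=(a_1,0,\dots,0)$, $a_1\ge\alpha>0$. For the square, the mixed second-order
derivative and Neumann conditions on the characteristic sides were added in
\cite{FK22}. Lower bounds for constant coefficients are given in \cite{FKs}. We also
mention the a priori estimates of D\"orfler \cite{Dorf99}, and the bounds of Demlow
and Kopteva \cite{DK16} for reaction-diffusion problems ($a=0$) in polyhedra.

For \eqref{eq:Lu} in a general polyhedron, Demlow, Franz and Kopteva \cite{DFK23}
obtain a posteriori error estimates under the \emph{assumption} that the bounds
known for the square persist. In \cite[\S2.2]{DFK23} they hypothesise that this is so
in domains with reentrant corners, and they raise the question of fields that vanish
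somewhere. We know of no earlier proof in either situation, or for curved
streamlines.

We show that all the derivative bounds assumed in \cite{DFK23} follow from one
stability bound, namely that the Green's function is bounded in $L_1$ uniformly in
$\eps$. This holds in any dimension, for any Lipschitz field, and in a class of
domains that includes all polyhedra without slits. The stability bound is itself
one of the assumptions of \cite{DFK23}. It cannot be dropped, and it follows from
a simple barrier criterion. We also replace the bound $C\rho/\eps$ of
\cite{FK12,FK3d,FK22} for the $W^{1,1}$ norm over a ball of radius $\rho$ by
$C\min\{\rho/\eps,(\rho/\eps)^{1/2}\}$. This is new even in the square, where it
closes the gap to the lower bound of \cite{FKs}.

The analysis in \cite{FK12,FK3d,FK22} freezes the coefficients at a point and
imposes the boundary conditions by the method of images, which ties it to straight
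streamlines and to boxes. We instead freeze $a$ along a streamline, a device taken
from the parametrix method for stochastic differential equations \cite{DM10,MPZ21}.
We then extend the Green's function by zero, so that the boundary acts as an
additional source of bounded total mass. This idea is classical for the Laplacian;
compare Hunt's formula for killed Brownian motion \cite{Hunt56} and Kato's inequality
up to the boundary \cite{BP08}. Together, the two steps write the Green's function as
a superposition of explicit Gaussians with $\eps$-uniform control of the weights.

Section~\ref{sec:def} contains the main result, Theorem~\ref{thm:main}, and the
lower bounds, Theorem~\ref{thm:lower}. An approximate fundamental solution is
constructed in Section~\ref{sec:g} and estimated in Section~\ref{sec:gbounds}. In
Section~\ref{sec:rep} we use it to represent solutions of the adjoint problem.
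The two theorems are proved in Sections~\ref{sec:proof} and~\ref{sec:lower}.
Section~\ref{sec:general} treats Neumann conditions on flat characteristic faces.
\smallskip

\textit{Notation.} The letters $C$ and $c$ stand for positive constants that never
depend on $\eps$ or on the radius $\rho$. Unless we say otherwise, they depend only
on $n$ and $M$. We write $\norm{\cdot}{p;D}$ and $\norm{\cdot}{1,1;D}$ for the norms
of $L_p(D)$ and $W^{1,1}(D)$, and omit $D$ if $D=\R^n$. The array of all derivatives
of order $k$ is $D^k$. The open ball with centre $z$ and radius $\rho$ is
$B(z;\rho)$, and $d(\xi):=\dist(\xi,\pt\Omega)$. Derivatives of a kernel act on its
second argument $\xi$ unless indicated otherwise.

\section{The Green's function. Statement of the results}\label{sec:def}
We assume that \eqref{eq:Lu} with $f=0$ has only the zero solution in
$H^1_0(\Omega)$. By the Fredholm alternative, both $L$ and its adjoint
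\[
 L^*w=-\eps\Delta w+a\cdot\nabla w+b\,w
\]
then map $H^1_0(\Omega)$ isomorphically onto $H^{-1}(\Omega)$. Fix $q>n$ and let $q'$
be its conjugate exponent. The map $f\mapsto u$ is bounded from $W^{-1,q}(\Omega)$
into $C^\beta_{\rm loc}(\Omega)$ for some $\beta>0$, with $\eps$-dependent constants
\cite[Theorem~8.24]{GT}. So for each $x\in\Omega$ there is a unique
$G(x;\cdot)\in W^{1,q'}_0(\Omega)$ such that
\begin{equation}\label{eq:rep}
 u(x)=\langle f,G(x;\cdot)\rangle\qquad\mbox{for all }f\in W^{-1,q}(\Omega).
\end{equation}
This is the Green's function. It solves $L^*G(x;\cdot)=\delta_x$, and hence belongs to
$W^{2,q'}_{\rm loc}(\Omega\setminus\{x\})$. Our bounds involve the quantities
\[
 K=K(x):=1+\norm{G(x;\cdot)}{1;\Omega},\qquad \bar K:=\sup_{x\in\Omega}K(x),
\]
which are controlled by the following standard barrier argument.

\begin{lem}\label{lem:K}
Let $b-\Div a\ge0$, and suppose that some $\phi\in C^2(\R^n)$ satisfies
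\[
 \eps\Delta\phi+a\cdot\nabla\phi+b-\Div a\ge\alpha>0\qquad\mbox{in }\Omega .
\]
Then \eqref{eq:Lu} is uniquely solvable and
$\norm{G(x;\cdot)}{1;\Omega}\le\alpha^{-1}(1+\operatorname{osc}_\Omega\phi)$.
\end{lem}

\begin{proof}
The weak maximum principle \cite[Theorem~8.1]{GT} applies to $L$. The function
$\psi:=1+\sup_\Omega\phi-\phi\ge1$ satisfies $L\psi\ge\alpha$, so $|f|\le1$ implies
$|u|\le\psi/\alpha$. Now use \eqref{eq:rep}.
\end{proof}

\begin{rem}\label{rem:K}
A linear $\phi$ covers all fields with one component bounded below by $\alpha$, and
in particular the setting of \cite{FK12,FK3d,FK22}. The choice $\phi=0$ covers
arbitrary Lipschitz fields if $b-\Div a\ge\alpha$.

The condition $|a|>0$ alone does not bound $K$. Let $n=2$, $a=(-x_2,x_1)$, $b=0$ and
$\Omega\supset\{1\le|x|\le2\}$. On this annulus the solution of $Lu=1$ dominates
$c\,\eps^{-1}(|x|-1)(2-|x|)$. So for $|x|=\frac32$ the $L_1$ norm of $G$ is at least
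of order $\eps^{-1}$, and by the Poincar\'e inequality so is that of $\nabla G$.
\end{rem}

To estimate second-order derivatives up to the boundary we need some regularity of
$\Omega$. This is to be expected, since even for the Laplacian in a $C^1$ domain they
may fail to be integrable \cite{JK95}.

\begin{dfn}\label{def:reg}
The domain $\Omega$ is \emph{piecewise regular} if it satisfies a uniform exterior
cone condition, with cones of height $r_0\le1$, and if there are a closed, possibly
empty, set $S\subset\pt\Omega$ and constants $\theta\in(0,1)$ and $C_0$ with the
following properties.
\begin{itemize}
\item[(R1)] For $0<s\le r$, the part of $S$ in any ball of radius $r$ can be covered
by $C_0(r/s)^{n-2}$ balls of radius $s$.
\item[(R2)] Let $z\in\Omega$ and $0<s\le\theta\min\{1,\dist(z,S)\}$. If
$v\in H^1_0(\Omega)$ vanishes outside $B(z;s)$ and $\Delta v\in L_2(\Omega)$, then
$\norm{D^2v}{2;\Omega}\le C_0\norm{\Delta v}{2;\Omega}$.
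\end{itemize}
\end{dfn}

\begin{rem}\label{rem:domains}
In a bounded convex domain, $\norm{D^2v}{2;\Omega}\le\norm{\Delta v}{2;\Omega}$ for all
$v\in H^1_0(\Omega)$ with $\Delta v\in L_2(\Omega)$ \cite[Chapter~3]{Gris}. In a $C^2$
domain the same holds up to a constant \cite[Theorem~8.12]{GT}. Both are therefore
piecewise regular with $S=\emptyset$.

Every polyhedron, convex or not, is also piecewise regular. By a polyhedron we mean
the interior of the union of a finite conforming family of closed $n$-simplices.
Its complement is locally a finite union of simplices, which gives the exterior
cones. Let $S$ be the union of the $(n-2)$-faces in $\pt\Omega$; then (R1) is clear.
Two distinct boundary $(n-1)$-faces $F,F'$ are either disjoint or meet in a subset of
$S$. In the latter case $\dist(z,F\cap F')\le C(\dist(z,F)+\dist(z,F'))$ by Hoffman's
bound \cite{Hof52}. So for small $\theta$ the ball $B(z;2s)$ in (R2) misses $S$ and
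meets at most one boundary face. Then $\Omega\cap B(z;2s)$ is convex, and (R2) follows
from the convex case.
\end{rem}

To cover strong and weak convection at once, set
\[
 A:=\sup_\Omega|a|,\qquad \ell:=\frac{\eps}{\sqrt{A^2+\eps}} .
\]
For a fixed field $a\not\equiv0$, the length $\ell$ is comparable with $\eps$, and
$\ln(2+A^2/\eps)$ is comparable with $1+|\ln\eps|$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $\eps\in(0,1]$, $x\in\Omega$, $\rho>0$, and write $G=G(x;\cdot)$.

{\rm(i)} In every bounded domain $\Omega$,
\begin{subequations}\label{main}
\begin{align}
 \norm{a\cdot\nabla G}{1;\Omega}&\le CK\ln(2+A^2/\eps),\label{main_conv}\\
 \norm{\nabla G}{1;\Omega}&\le CK\eps^{-1/2}.\label{main_grad}
\intertext{For every ball $B=B(x';\rho)$ with $x'\in\bar\Omega$,}
 \norm{G}{1;B\cap\Omega}&\le CK\frac{\rho}{|a(x')|},\label{main_ball0}\\
 \norm{G}{1,1;B\cap\Omega}&\le CK\min\Bigl\{\frac\rho\eps,\,
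   \Bigl(\frac{\rho}{\eps|a(x')|}\Bigr)^{1/2}\Bigr\},\label{main_ball1}
\intertext{where $1/0=\infty$. On the set
$\Omega_\rho:=\{\xi\in\Omega:|\xi-x|>\rho,\ d(\xi)>\rho\}$,}
 \norm{(a\cdot\nabla)\nabla G}{1;\Omega_\rho}
   &\le CK\ell^{-1}\ln(2+\ell/\rho),\label{main_mixed}\\
 \norm{D^2G}{1;\Omega_\rho}
   &\le CK\eps^{-1}\bigl(\ln(2+\ell/\rho)+\ln(2+A^2/\eps)\bigr).\label{main_hess}
\end{align}
\end{subequations}
Here $C$ depends only on $n$ and $M$.

{\rm(ii)} If $\Omega$ is piecewise regular, then \eqref{main_mixed} and
\eqref{main_hess} hold with $\Omega\setminus B(x;\rho)$ in place of $\Omega_\rho$.
Now $C$ also depends on the data of Definition~\ref{def:reg}.

{\rm(iii)} Let $\Omega$ be a convex polyhedron with outward normal $\nn$. Let the unit
vector $\ee$ be parallel to every face on which $a\cdot\nn$ takes a negative value.
Then, with $C$ depending also on $\Omega$,
\begin{equation}\label{main_x}
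 \norm{\ee\cdot\nabla_xG(x;\cdot)}{1;\Omega}\le C\bar K\eps^{-1/2}.
\end{equation}
\end{thm}

Combining \eqref{eq:rep} with \eqref{main_conv} and \eqref{main_grad} gives an a priori
estimate whose constant does not depend on the domain.

\begin{cor}\label{cor:apriori}
If $f=\Div(aF_0)+\Div F$ with a bounded function $F_0$ and a bounded vector field $F$,
then
\[
 \norm{u}{\infty;\Omega}\le C\bar K\bigl[\ln(2+A^2/\eps)\,\norm{F_0}{\infty;\Omega}
 +\eps^{-1/2}\norm{F}{\infty;\Omega}\bigr].
\]
\end{cor}

\begin{rem}
In the square or cube with $a=(a_1,0,\dots,0)$, $a_1\ge\alpha$ and $b-\Div a\ge0$, we
have $\bar K\le C$. Moreover, $(a\cdot\nabla)\nabla G=a_1\nabla\pt_{\xi_1}G$, and
\eqref{main_x} applies to the crosswind directions. So Theorem~\ref{thm:main} contains
every bound in the main theorems of \cite{FK12,FK3d,FK22}, and \eqref{main_ball1} is
stronger when $\rho\gg\eps$.

In a polyhedron with $\bar K\le C$, the theorem gives all the bounds assumed in
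\cite[\S2.2]{DFK23}, where the field is our $-a$. Hence the Green's function
hypothesis of that paper holds under the conditions of Lemma~\ref{lem:K}.
For $a=0$ we have $\ell=\eps^{1/2}$, and \eqref{main_hess} takes the
reaction-diffusion form $CK\eps^{-1}\ln(2+\eps^{1/2}/\rho)$ known from \cite{DK16}.
\end{rem}

For constant coefficients in a square or a cube, lower bounds of the following type
appear in \cite{FKs}. We show that they hold for every stable problem.

\begin{thm}\label{thm:lower}
Let $\Omega$, $a$, $b$ and $x\in\Omega$ be independent of $\eps$. Suppose that $a(x)\ne0$
and that $K(x)$ stays bounded as $\eps\to0$. Then there are $c,c_0>0$, depending on
these data, such that for $\eps\le c_0$
\begin{subequations}
\begin{align}
 \norm{a\cdot\nabla G}{1;\Omega}&\ge c\,|\ln\eps|,\label{low_conv}\\
 \norm{\nabla G}{1;\Omega}&\ge c\,\eps^{-1/2},\label{low_grad}\\
 \norm{G}{1,1;B(x;\rho)}&\ge c\min\{\rho/\eps,(\rho/\eps)^{1/2}\}
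   &&\mbox{if }\rho\le c_0,\label{low_ball}\\
 \norm{(a\cdot\nabla)\nabla G}{1;\Omega\setminus B(x;\rho)}
   &\ge c\,\eps^{-1}\ln(2+\eps/\rho)&&\mbox{if }\rho\le c_0\eps,\label{low_mixed}\\
 \norm{D^2G}{1;\Omega\setminus B(x;\rho)}
   &\ge c\,\eps^{-1}\bigl(\ln(2+\eps/\rho)+|\ln\eps|\bigr)
   &&\mbox{if }\rho\le c_0\eps.\label{low_hess}
\end{align}
\end{subequations}
\end{thm}

\section{Approximate fundamental solution along a streamline}\label{sec:g}
Extend $a$ to $\R^n$ by Kirszbraun's theorem and project its values onto the closed ball
of radius $A$. The extension still has Lipschitz constant $M$, and it satisfies
$|a|\le A$ and $|\Div a|\le nM$. On $\R^n$ we work with the operator
\[
 \LL:=-\eps\Delta+a\cdot\nabla+\lambda,\qquad\lambda:=2nM .
\]
Let $\Phi_s(z):=(4\pi s)^{-n/2}e^{-|z|^2/(4s)}$ be the heat kernel. It has integral $1$, and
\begin{equation}\label{heat}
 |z|^j\,|D^k\Phi_s(z)|\le Cs^{(j-k)/2}\,\Phi_{2s}(z)\qquad\mbox{for }j=0,1,\quad 0\le k\le3 .
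\end{equation}
For $y\in\R^n$, let $\gamma=\gamma_y$ solve $\gamma'=a(\gamma)$, $\gamma(0)=y$. Define
\[
 Z(t):=\Phi_{\eps t}(\xi-\gamma(t)),\qquad
 g_T(y;\xi):=\int_T^\infty e^{-\lambda t}Z(t)\,dt\quad(T\ge0),\qquad g:=g_0 .
\]
Also set $E(t):=\bigl(a(\xi)-a(\gamma(t))\bigr)\cdot\nabla Z(t)$. By \eqref{heat} and the
identity $\int|z|\,|\nabla\Phi_s|\,dz=n$,
\begin{equation}\label{ZE}
 \norm{D^kZ(t)}{1}\le C(\eps t)^{-k/2},\qquad \norm{E(t)}{1}\le nM,\qquad
 \norm{\nabla E(t)}{1}\le C(\eps t)^{-1/2}.
\end{equation}

\begin{lem}\label{lem:param}
For $T>0$,
\begin{equation}\label{LgT}
 \LL g_T=e^{-\lambda T}Z(T)+\int_T^\infty e^{-\lambda t}E(t)\,dt .
\end{equation}
Furthermore, $g(y;\cdot)\in W^{1,1}(\R^n)$ and $\LL g(y;\cdot)=\delta_y+R(y;\cdot)$, where
$\norm{R(y;\cdot)}{1}\le\frac12$.
\end{lem}

\begin{proof}
Since $\pt_tZ=\eps\Delta Z-a(\gamma)\cdot\nabla Z$, we have
$\LL(e^{-\lambda t}Z)=e^{-\lambda t}E-\pt_t(e^{-\lambda t}Z)$. Integration in $t$ gives
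\eqref{LgT}. As $T\to0$, we have $g_T\to g$ in $W^{1,1}(\R^n)$ by \eqref{ZE}, and
$Z(T)\to\delta_y$ as distributions. So $R=\int_0^\infty e^{-\lambda t}E\,dt$, whose norm is
at most $nM/\lambda=\frac12$.
\end{proof}

\section{Bounds for the kernels $g$ and $g_T$}\label{sec:gbounds}
Convection overtakes diffusion at the time $\tau:=\eps/(A^2+\eps)\le1$. We shall often use
\begin{equation}\label{scales}
 \ell=\sqrt{\eps\tau}\le\eps^{1/2},\qquad A\ell\le\eps,\qquad
 1+|\ln\tau|\le C\ln(2+A^2/\eps).
\end{equation}
Given $T\in(0,\tau]$, put $r:=\sqrt{\eps T}\le\ell$ and introduce the scaled norm
\[
 [v]_D:=\norm{v}{1;D}+r\norm{\nabla v}{1;D},\qquad [v]:=[v]_{\R^n}.
\]

\begin{lem}\label{lem:g}
Uniformly in $y\in\R^n$ and $T\in(0,\tau]$,
\begin{subequations}
\begin{align}
 \norm{g}{1}+\eps^{1/2}\norm{\nabla g}{1}&\le C,\label{g1}\\
 [g-g_T]+r^3\norm{D^3g_T}{1}&\le CT,\label{g2}\\
 \norm{D^2g_T}{1}&\le C\eps^{-1}(1+|\ln T|),\label{g3}\\
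 [\LL g_T]&\le C,\label{g4}\\
 \norm{a\cdot\nabla g}{1}&\le C(1+|\ln\tau|),\label{g5}\\
 \norm{(a\cdot\nabla)\nabla g_T}{1}&\le C\ell^{-1}\bigl(1+\ln(\tau/T)\bigr).\label{g6}
\end{align}
\end{subequations}
\end{lem}

\begin{proof}
The bounds \eqref{g1}--\eqref{g3} follow by integrating the first inequality of \eqref{ZE}
in $t$. The same computation shows that \eqref{g1} holds for $g_T$. Next, \eqref{g4} follows
from \eqref{LgT}, \eqref{ZE} and $r\le\eps^{1/2}$.

For the last two bounds take $T=\tau$, so that $r=\ell$, and write
\[
 a\cdot\nabla g_\tau=\LL g_\tau+\eps\Delta g_\tau-\lambda g_\tau .
\]
By \eqref{g1}--\eqref{g4}, this identity gives
\begin{align*}
 \norm{a\cdot\nabla g_\tau}{1}&\le C(1+|\ln\tau|),\\
 \norm{\nabla(a\cdot\nabla g_\tau)}{1}
 &\le C(\ell^{-1}+\eps\tau\ell^{-3}+\eps^{-1/2})\le C\ell^{-1}.
\end{align*}
By \eqref{g2} and \eqref{scales},
$\norm{a\cdot\nabla(g-g_\tau)}{1}\le CA\tau/\ell=CA\ell/\eps\le C$. This proves \eqref{g5}.
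Finally, $|(a\cdot\nabla)\nabla g_\tau|\le|\nabla(a\cdot\nabla g_\tau)|+C|\nabla g_\tau|$, while
\[
 A\norm{D^2(g_T-g_\tau)}{1}\le CA\eps^{-1}\ln(\tau/T)\le C\ell^{-1}\ln(\tau/T).
\]
This proves \eqref{g6}.
\end{proof}

\begin{lem}\label{lem:ball}
Let $B=B(x';\rho)$ be any ball, and let $\alpha:=|a(x')|$. Uniformly in $y\in\R^n$,
\[
 \norm{g}{1;B}\le C\rho/\alpha,\qquad
 \norm{g}{1,1;B}\le C\min\bigl\{\rho/\eps,\ (\rho/(\eps\alpha))^{1/2}\bigr\}.
\]
\end{lem}

\begin{proof}
Set $m(t):=\int_B\Phi_{2\eps t}(\xi-\gamma(t))\,d\xi$. By \eqref{heat}, $\lambda\ge4$ and
$\eps\le1$,
\begin{equation}\label{via_m}
 \norm{g}{1;B}\le C\int_0^\infty e^{-t}m\,dt,\qquad
 \norm{g}{1,1;B}\le C\int_0^\infty e^{-t}(\eps t)^{-1/2}m\,dt .
\end{equation}
As $m\le\min\{1,C\rho^n(\eps t)^{-n/2}\}$ and $n\ge2$, the second integral is at most
$C\rho/\eps$.

Now let $\alpha>0$. We claim that, for all $s>0$,
\begin{equation}\label{occupation}
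 \int_{\{t>0\,:\,\gamma(t)\in B(x';s)\}}e^{-t}\,dt\le Cs/\alpha .
\end{equation}
This is trivial if $s\ge\alpha/(8M)$. Otherwise, consider a time interval of length
$1/(4M)$ during which $\gamma$ visits $B(x';s)$. In $B(x';\alpha/(2M))$ we have
$|a-a(x')|\le\alpha/2$, so the speed there is at most $3\alpha/2$. Hence $\gamma$ stays in
this larger ball throughout the interval, and $\gamma\cdot a(x')/\alpha$ increases at a
rate of at least $\alpha/2$. The time spent in $B(x';s)$ during the interval is therefore at
most $4s/\alpha$. Summing over consecutive intervals gives \eqref{occupation}.

We have $\Phi_s(z)\le C|z|^{-n}$ for all $s>0$. So $m(t)\le C2^{-jn}$ whenever
$|\gamma(t)-x'|\ge2^j\rho$ with $j\ge1$. Together with $m\le1$ and \eqref{occupation},
this yields
\[
 \int_0^\infty e^{-t}m\,dt\le C\sum_{j\ge0}2^{-jn}\,2^{j+1}\rho/\alpha\le C\rho/\alpha,
\]
which is the first assertion. Splitting the second integral in \eqref{via_m} at
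$t_0=\rho/\alpha$, we bound it by
$2(t_0/\eps)^{1/2}+C(\eps t_0)^{-1/2}\rho/\alpha\le C(\rho/(\eps\alpha))^{1/2}$.
\end{proof}

\section{Representation of adjoint solutions in a bounded domain}\label{sec:rep}
In this section $\Omega$ is an arbitrary bounded domain, and
\begin{equation}\label{w_def}
 w\in H^1_0(\Omega),\qquad L^*w=f\in L_2(\Omega),\qquad
 N:=\norm{f}{1;\Omega}+\norm{w}{1;\Omega}.
\end{equation}
We extend $w$ by zero to $\R^n$. The total variation of a measure $\mu$ is denoted by $\|\mu\|$.

\begin{lem}\label{lem:measure}
The distribution $\mu:=\LL w$ on $\R^n$ is a finite measure, and $\|\mu\|\le CN$.
\end{lem}

\begin{proof}
With $h:=f-bw$, we have
\begin{equation}\label{weak}
 \int\bigl(\eps\nabla w\cdot\nabla\psi+\psi\,a\cdot\nabla w\bigr)=\int h\psi
 \qquad\mbox{for all }\psi\in H^1_0(\Omega).
\end{equation}
For $\delta>0$, let $\vartheta(s):=\max\{-1,\min\{s/\delta,1\}\}$ and
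$\Theta(s):=\int_0^s\vartheta$, so that $0\le\Theta(s)\le|s|$. Take $\psi=\vartheta(w)$ in
\eqref{weak}. Since $\int\vartheta(w)\,a\cdot\nabla w=-\int\Theta(w)\Div a$, we get
\[
 \frac\eps\delta\int_{\{|w|<\delta\}}|\nabla w|^2\le\norm{h}{1;\Omega}+nM\norm{w}{1;\Omega}.
\]
Next take $\psi=\varphi\,|\vartheta(w)|$ with $\varphi\in C_c^\infty(\R^n)$. The term in which
the gradient falls on $|\vartheta(w)|$ is controlled by the previous inequality, so
\[
 \Bigl|\int|\vartheta(w)|\bigl(\eps\nabla w\cdot\nabla\varphi+\varphi\,a\cdot\nabla w\bigr)\Bigr|
 \le\bigl(2\norm{h}{1;\Omega}+nM\norm{w}{1;\Omega}\bigr)\norm{\varphi}{\infty}.
\]
As $\delta\to0$, the factor $|\vartheta(w)|$ tends to $1$ wherever $w\ne0$, while
$\nabla w=0$ almost everywhere on $\{w=0\}$. By dominated convergence,
$|\langle\LL w,\varphi\rangle|\le CN\norm{\varphi}{\infty}$.
\end{proof}

\begin{lem}\label{lem:rep}
There is a finite signed measure $\nu$ on $\R^n$ such that
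\begin{equation}\label{w_rep}
 w=\int g(y;\cdot)\,d\nu(y),\qquad\|\nu\|\le CN .
\end{equation}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:param}, the operator $\mathcal R\nu:=\int R(y;\cdot)\,d\nu(y)$ has norm at
most $\frac12$ on the space of finite measures. Let $\nu:=(I+\mathcal R)^{-1}\mu$, so that
$\|\nu\|\le2\|\mu\|\le CN$. The function $v:=w-\int g(y;\cdot)\,d\nu(y)$ lies in
$W^{1,1}(\R^n)$ by \eqref{g1}, and it satisfies $\LL v=\mu-(I+\mathcal R)\nu=0$.

In particular $\Delta v\in L_1(\R^n)$. Kato's inequality
$\Delta|v|\ge\operatorname{sgn}(v)\,\Delta v$ \cite{Kato72} gives
$\eps\Delta|v|\ge a\cdot\nabla|v|+\lambda|v|$ as distributions. Test this with
$\chi(\cdot/k)$, where $\chi\ge0$ is a cut-off function equal to $1$ near the origin, and let
$k\to\infty$. We obtain $0\ge\int(\lambda-\Div a)|v|\ge nM\norm{v}{1}$, so $v=0$.
\end{proof}

\section{Bounds for the Green's function. Proof of Theorem~\ref{thm:main}}\label{sec:proof}
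We first estimate the solutions $w$ of \eqref{w_def}, and then let $f$ tend to $\delta_x$.
Put $p:=n/(n-1)$. On a ball $B$ of radius comparable with $r$, the H\"older and Sobolev
inequalities read
\begin{equation}\label{sobolev}
 \norm{v}{1;B}\le Cr\norm{v}{p;B},\qquad r\norm{v}{p;B}\le C[v]_B .
\end{equation}
For $r\le\ell$, \eqref{scales} gives $|a|/\eps\le r^{-1}$ and $|b|/\eps\le Mr^{-2}$. Thus,
after rescaling such a ball to unit size, $\eps^{-1}L^*$ becomes the negative Laplacian plus
lower-order terms with coefficients bounded by $M$. Local elliptic estimates on this scale
are therefore uniform in $\eps$.

\begin{lem}\label{lem:boundary}
Let $\Omega$ be piecewise regular, $z\in\pt\Omega$ and $r\le\min\{\ell,r_0\}$. If $w$ is as in
\eqref{w_def} and $f=0$ in $\Omega\cap B(z;8r)$, then
\[
 \norm{D^2w}{1;\Omega\cap B(z;r)}\le Cr^{-2}[w]_{B(z;8r)},
\]
where $C$ also depends on the data of Definition~\ref{def:reg}.
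\end{lem}

\begin{proof}
The local maximum estimate at the boundary \cite[Theorem~8.25]{GT} and \eqref{sobolev} give
\begin{equation}\label{sup}
 W:=\norm{w}{\infty;B(z;4r)}\le Cr^{-n/p}\norm{w}{p;B(z;8r)}\le Cr^{-n}[w]_{B(z;8r)} .
\end{equation}
The H\"older estimate at boundary points with an exterior cone \cite[Theorem~8.27]{GT} gives,
for some $\beta>0$ independent of $\eps$ and $r$,
\begin{equation}\label{holder}
 |w(\xi)|\le CW\,(d(\xi)/r)^\beta\qquad\mbox{for }\xi\in\Omega\cap B(z;2r).
\end{equation}
Split $\Omega\cap B(z;r)$ into the sets $Y_j$, $j\ge0$, on which
\[
 2^{-j-1}r<\min\{r,\dist(\cdot,S)\}\le2^{-j}r .
\]
Let $s:=\theta2^{-j-2}r$. By (R1), $Y_j$ is covered by at most $C2^{j(n-2)}$ balls $B(\xi;s/2)$
with $\xi\in Y_j$. For each of them, apply (R2) to $\chi w$, where $\chi$ is a standard cut-off
function supported in $B(\xi;s)$ and equal to $1$ on $B(\xi;s/2)$. Using
$|\Delta w|\le s^{-1}|\nabla w|+Ms^{-2}|w|$ and then Caccioppoli's inequality, we get
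\begin{align*}
 \norm{D^2w}{2;\Omega\cap B(\xi;s/2)}
 &\le C\bigl(s^{-1}\norm{\nabla w}{2;B(\xi;s)}+s^{-2}\norm{w}{2;B(\xi;s)}\bigr)\\
 &\le Cs^{-2}\norm{w}{2;B(\xi;2s)}.
\end{align*}
On $B(\xi;2s)$ we have $|w|\le CW2^{-j\beta}$. This is trivial for $j=0$, and for $j\ge1$ it
follows from \eqref{holder} and $d\le\dist(\cdot,S)$. Hence
$\norm{D^2w}{1;\Omega\cap B(\xi;s/2)}\le Cs^{n-2}W2^{-j\beta}$, and so
$\norm{D^2w}{1;Y_j}\le Cr^{n-2}W2^{-j\beta}$. Sum over $j$ and use \eqref{sup}.
\end{proof}

\begin{prop}\label{prop:w}
Let $w$ be as in \eqref{w_def}, with $f=0$ outside a closed set $\Sigma$. Then parts {\rm(i)} and
{\rm(ii)} of Theorem~\ref{thm:main} hold with $G$ and $K$ replaced by $w$ and $N$, and with
$B(x;\rho)$ and the condition $|\xi-x|>\rho$ replaced by $\{\dist(\cdot,\Sigma)\le\rho\}$ and
$\dist(\xi,\Sigma)>\rho$.
\end{prop}

\begin{proof}
(i) \emph{First-order bounds.} By \eqref{w_rep}, every $L_1$ bound for $g$ or its derivatives
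that is uniform in $y$ carries over to $w$, with the factor $CN$. So
\eqref{main_conv}--\eqref{main_ball1} follow from \eqref{g1}, \eqref{g5} and
Lemma~\ref{lem:ball}.
\smallskip

(ii) \emph{Splitting.} Let $r:=\min\{\rho/10,\ell\}$ for a general domain, and
$r:=\min\{\rho/10,\ell,r_0\}$ in the piecewise regular case. With $T:=r^2/\eps\le\tau$, write
\[
 w=w_T+v,\qquad w_T:=\int g_T(y;\cdot)\,d\nu(y).
\]
The function $w_T$ is smooth, and Lemma~\ref{lem:g} gives
\begin{equation}\label{split}
 [v]+r^3\norm{D^3w_T}{1}\le CNT,\qquad [w]+[\LL w_T]\le CN .
\end{equation}
Note that $\ln(\tau/T)=2\ln(\ell/r)\le C\ln(2+\ell/\rho)$. Hence, by \eqref{g3} and \eqref{g6},
$w_T$ satisfies both second-order bounds on the whole of $\R^n$. Define
\begin{align*}
 U&:=\{\xi\in\Omega:\dist(\xi,\Sigma\cup\pt\Omega)>r/2\},\\
 V&:=\{\xi\in\Omega:d(\xi)\le r/2,\ \dist(\xi,\Sigma)>10r\}.
\end{align*}
The set on which second-order bounds are claimed lies in $U$ for a general domain, and in
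$U\cup V$ for a piecewise regular one. As $A/\eps\le\ell^{-1}$, it remains to prove that
\begin{equation}\label{goal}
 \norm{D^2v}{1;U}\le CN/\eps,\qquad\norm{D^2w}{1;V}\le CN/\eps,
\end{equation}
the second inequality only in the piecewise regular case.
\smallskip

(iii) \emph{The set $U$.} Let $z\in U$ and $B:=B(z;r/2)$. In $B$ we have $w\in H^2$ and
$\LL w=(\lambda-b)w$, so
\[
 -\eps\Delta v+a\cdot\nabla v=h:=(\lambda-b)w-\lambda v-\LL w_T .
\]
The interior $W^{2,p}$ estimate \cite[Theorem~9.11]{GT}, rescaled, states that
\[
 \norm{D^2v}{p;B(z;r/4)}\le C\bigl(r^{-2}\norm{v}{p;B}+\eps^{-1}\norm{h}{p;B}\bigr).
\]
Multiply by $r$, use $|h|\le C(|w|+|v|)+|\LL w_T|$, and apply \eqref{sobolev}. This gives
\[
 \norm{D^2v}{1;B(z;r/4)}\le Cr^{-2}[v]_B+C\eps^{-1}\bigl([w]_B+[v]_B+[\LL w_T]_B\bigr).
\]
Sum over a maximal $r/4$-separated set of points $z\in U$. The balls $B$ have bounded overlap,
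so \eqref{split} and $T/r^2=1/\eps$ yield the first bound in \eqref{goal}.
\smallskip

(iv) \emph{The set $V$.} Let $z\in\pt\Omega$ and $B:=B(z;8r)$. By the cone condition,
$B\setminus\Omega$ contains a ball $B'$ of radius $cr$. There $w=0$, and so $w_T=-v$. By the
Bramble--Hilbert lemma, some quadratic polynomial $P$ satisfies
$[w_T-P]_B\le Cr^3\norm{D^3w_T}{1;B}$. By scaling and the equivalence of norms on quadratic
polynomials,
\[
 [P]_B\le C\norm{P}{1;B'}\le C\bigl(\norm{v}{1;B'}+\norm{w_T-P}{1;B'}\bigr).
\]
Since $w=v+(w_T-P)+P$, we conclude that
\begin{equation}\label{layer}
 [w]_B\le C\bigl([v]_B+r^3\norm{D^3w_T}{1;B}\bigr).
\end{equation}
Take a maximal $r/2$-separated subset of $\pt\Omega$, and keep those of its points $z$ for which
$B(z;r)$ meets $V$. These balls cover $V$. The balls $B(z;8r)$ miss $\Sigma$ and have bounded
overlap. Lemma~\ref{lem:boundary}, \eqref{layer} and \eqref{split} now give
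$\norm{D^2w}{1;V}\le Cr^{-2}NT=CN/\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Parts {\rm(i)} and {\rm(ii)}.} Let $f_k$ be the indicator function of $B(x;1/k)$,
normalised to have integral $1$. For large $k$, let $G_k\in H^1_0(\Omega)$ solve $L^*G_k=f_k$.
If $Lu=f\in W^{-1,q}(\Omega)$, then
\[
 |\langle f,G_k-G\rangle|=\Bigl|\int f_k\,(u-u(x))\Bigr|
 \le C_*k^{-\beta}\|f\|_{W^{-1,q}(\Omega)}
\]
by the H\"older estimate quoted before \eqref{eq:rep}. The constant $C_*$ depends on the problem
and on $x$, but not on $k$ or $f$. Hence $G_k\to G$ in $W^{1,q'}_0(\Omega)$. By the equation,
$\Delta(G_k-G)\to0$ in $L_{q'}$ locally in $\Omega\setminus\{x\}$, and so $D^2G_k\to D^2G$ in the
same sense.

Apply Proposition~\ref{prop:w} to $w=G_k$, with $\Sigma=\bar B(x;1/k)$ and with $\rho/2$ in place
of $\rho$ in the second-order bounds. Here $N=1+\norm{G_k}{1;\Omega}\to K$. Letting $k\to\infty$
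and using Fatou's lemma completes the proof of (i) and (ii), and hence of
Corollary~\ref{cor:apriori}.
\smallskip

\emph{Part {\rm(iii)}.} Let $|f|\le1$ and $Lu=f$. Then $|u|\le\bar K$, and $u\in C(\bar\Omega)$ by
\cite[Theorem~8.27]{GT}. Let $\Gamma$ be a face, with normal $\nn$, on which $a\cdot\nn\ge0$. Let
$d_\Gamma$ be the distance to its hyperplane. Hoffman's bound gives
$\dist(\cdot,\Gamma)\le Cd_\Gamma$ in $\Omega$. So $a\cdot\nn\ge-C_1d_\Gamma$ in $\Omega$, with one
constant $C_1$ for all such faces. Set $\hat\lambda:=nM+C_1+1$ and
\[
 \hat Lu:=-\eps\Delta u-\Div(au)+\hat\lambda u=\hat f:=f+(\hat\lambda-b)u,
 \qquad|\hat f|\le C\bar K .
\]
With $\zeta:=\eps^{-1/2}d_\Gamma$ and $\psi:=1-e^{-\zeta}$, we have $\zeta e^{-\zeta}\le\psi$, so
\[
 \hat L\psi\ge e^{-\zeta}-C_1\zeta e^{-\zeta}+(C_1+1)\psi\ge1 .
\]
The maximum principle for $\hat L$ gives
\begin{equation}\label{face}
 |u|\le C\bar K\psi\le C\bar K\eps^{-1/2}d_\Gamma .
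\end{equation}

For small $h>0$ write $u^h:=u(\cdot+h\ee)$ and $a^h:=a(\cdot+h\ee)$. Consider $v:=u^h-u$ in the
convex domain $\Omega^h:=\Omega\cap(\Omega-h\ee)$. If $z\in\pt\Omega^h$, then one of the points $z$
and $z+h\ee$ lies on a face of $\Omega$. If this face is parallel to $\ee$, both points lie on it
and $v(z)=0$. Otherwise \eqref{face} applies to this face, with $d_\Gamma\le h$ at both points.
Thus $|v|\le C\bar K\eps^{-1/2}h$ on $\pt\Omega^h$. Inside $\Omega^h$,
\[
 \hat Lv=\Div F,\qquad F:=\ee\int_0^h\hat f(\cdot+s\ee)\,ds+(a^h-a)u^h,\qquad|F|\le C\bar Kh .
\]
Let $v_0\in H^1_0(\Omega^h)$ solve $\hat Lv_0=\Div F$. By Lemma~\ref{lem:K} with $\phi=0$, the
stability constant of $\hat L$ in $\Omega^h$ is at most $2$. So Corollary~\ref{cor:apriori} gives
$|v_0|\le C\bar K\eps^{-1/2}h$. The maximum principle gives the same bound for $v-v_0$. Taking the
supremum over $f$, we get
\[
 \norm{G(x+h\ee;\cdot)-G(x;\cdot)}{1;\Omega}\le C\bar K\eps^{-1/2}h .
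\]
By interior $W^{2,q}$ estimates, $f\mapsto u$ is bounded from $L_\infty(\Omega)$ into
$C^{1,1-n/q}_{\rm loc}(\Omega)$. So the difference quotients of $G$ converge in $L_1(\Omega)$ as
$h\to0$, and \eqref{main_x} follows.
\end{proof}

\section{Lower bounds. Proof of Theorem~\ref{thm:lower}}\label{sec:lower}
In this section constants may depend on all the data of Theorem~\ref{thm:lower}. Choose coordinates
$\xi=(\xi_1,\xi_\perp)$ such that $x=0$ and $a(0)=(\alpha,0)$ with $\alpha>0$. Write
$a=(a_1,a_\perp)$ and $B_s:=B(0;s)$. For $\varphi\in W^{2,\infty}$ with compact support in $\Omega$,
\eqref{eq:rep} gives
\begin{equation}\label{test}
 \varphi(0)=\int G\,L\varphi
 =\int\bigl(\eps\nabla G\cdot\nabla\varphi+(a\cdot\nabla G+bG)\varphi\bigr).
\end{equation}
We apply this identity to suitable test functions, and control the error terms by
Theorem~\ref{thm:main}(i).

\begin{proof}
(i) \emph{Scales below $\eps$.} Let $\chi_s$ be a standard cut-off function supported in $B_s$ and
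equal to $1$ on $B_{s/2}$. Taking $\varphi=\chi_\rho$ in \eqref{test} gives
\begin{equation}\label{low_small}
 \norm{G}{1,1;B_\rho}\ge c\min\{1,\rho/\eps\}\qquad\mbox{for }\rho\le c_0 .
\end{equation}
Next let $s\le\eps$, $\psi:=\xi_1\chi_s$ and $\varphi:=\pt_1\psi$. Then $\varphi(0)=1$ and
$|\varphi|\le C$. The vector field
\[
 \Psi:=\nabla\psi-\bigl(\pt_2(\xi_2\chi_s),\,-\pt_1(\xi_2\chi_s),\,0,\dots,0\bigr)
\]
satisfies $|\Psi|\le C$ and $\Div\Psi=\Delta\psi$, and it vanishes outside
$B_s\setminus B_{s/2}$. Integration by parts gives
$\int\nabla G\cdot\nabla\varphi=-\int\Psi\cdot\nabla\pt_1G$. So \eqref{test} and
\eqref{main_ball1} yield
\[
 1\le C\eps\norm{\nabla\pt_1G}{1;B_s\setminus B_{s/2}}+Cs/\eps .
\]
The last term is at most $\frac12$ if $s\le c\eps$. Summing over dyadic $s$, we get
\[
 \norm{\nabla\pt_1G}{1;B_\eps\setminus B_\rho}\ge c\,\eps^{-1}\ln(2+\eps/\rho)
 \qquad\mbox{for }\rho\le c_0\eps .
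\]
In $B_\eps$ we have $|(a\cdot\nabla)\nabla G|\ge\alpha|\nabla\pt_1G|-M\eps|D^2G|$. By
\eqref{main_hess}, the last term contributes at most $C(\ln(2+\eps/\rho)+|\ln\eps|)$, which is
absorbed for small $\eps$. This proves \eqref{low_mixed}.
\smallskip

(ii) \emph{Test functions adapted to the wake.} Near $0$, the streamline through $0$ is a graph
$\xi_\perp=\eta(\xi_1)$, where $\eta'=a_\perp/a_1$ along the graph. Thus $\eta\in C^{1,1}$ and
$\eta(0)=\eta'(0)=0$. Let $\eps\le s\le c$ and $\sigma:=(\eps s/\alpha)^{1/2}$. For a fixed smooth
function $F(t,z)$, supported in $\{(t,z)\in\R\times\R^{n-1}:|t|+|z|^2<1\}$, define
\[
 F^s(\xi):=F\bigl(\xi_1/s,\ (\xi_\perp-\eta(\xi_1))/\sigma\bigr).
\]
The support of $F^s$ lies in a ball $B_{C_1s}$. On this support $a_1=\alpha+O(s)$ and $\eta'=O(s)$.
Also $a_\perp-a_1\eta'=O(\sigma)$, because this quantity vanishes on the graph. The chain rule
gives
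\begin{equation}\label{conv_F}
 a\cdot\nabla F^s=\alpha s^{-1}(\pt_tF)^s+O(1),
\end{equation}
as well as $\eps\Delta_{\xi_\perp}F^s=\alpha s^{-1}(\Delta_zF)^s$ and
\[
 \eps\,\pt_1^2F^s=\eps\,O(s^{-2}+\sigma^{-1}+s^2\sigma^{-2})=O(1+\eps s^{-2}).
\]
With $\HH:=\pt_t+\Delta_z$, we therefore have $LF^s=-\alpha s^{-1}(\HH F)^s+O(1+\eps s^{-2})$.
By \eqref{main_ball0}, $\norm{G}{1;B_{C_1s}}\le Cs$. So \eqref{test} becomes
\begin{equation}\label{wake}
 F(0,0)=-\alpha s^{-1}\int G\,(\HH F)^s+O(s+\eps/s).
\end{equation}
Below we take $C_2\eps\le s\le c_2$, with $C_2$ large and $c_2$ small. Each error term
$O(s+\eps/s)$ is then at most $\frac12$ in modulus. We fix a smooth $\omega(t,z)$ that is supported
in $\{|t|+|z|^2<1\}$ and equals $1$ near $\{|t|+|z|^2\le\frac12\}$.
\smallskip

(iii) \emph{The gradient.} Take $F=\pt_{z_1}(z_1\omega)$. Then $F(0,0)=1$ and
$(\HH F)^s=\sigma\,\pt_2(\HH(z_1\omega))^s$. Integrating by parts in \eqref{wake}, we get
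\[
 \norm{\pt_2G}{1;B_{C_1s}}\ge c\,s/\sigma\ge c\,(s/\eps)^{1/2}.
\]
For $s=c_2$ this gives \eqref{low_grad}. For $s=\rho/C_1$ it gives \eqref{low_ball} when
$\rho\ge C_1C_2\eps$. Smaller $\rho$ are covered by \eqref{low_small}.
\smallskip

(iv) \emph{The convective derivative.} The polynomial $P:=t-|z|^2/(2n-2)$ satisfies $\HH P=0$. Take
$F=\pt_t(P\omega)$, so that $F(0,0)=1$ and $\HH F=\pt_tQ$ with $Q:=\HH(P\omega)$. By \eqref{conv_F},
$\alpha s^{-1}(\pt_tQ)^s=\Div(aQ^s)+O(1)$. Hence \eqref{wake} gives
\[
 1=\int Q^s\,a\cdot\nabla G+O(s+\eps/s).
\]
Since $Q$ vanishes where $\omega\equiv1$, the support of $Q^s$ lies in the set
\[
 \bigl\{\,s/2<|\xi_1|+\alpha\eps^{-1}|\xi_\perp-\eta(\xi_1)|^2<s\,\bigr\}.
\]
So the integral of $|a\cdot\nabla G|$ over this set is at least $c$. For dyadic
$s\in[C_2\eps,c_2]$ these sets are disjoint, and there are at least $c|\ln\eps|$ of them. This proves
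\eqref{low_conv}.

Finally, $\eps\Delta G=a\cdot\nabla G+bG$ away from the pole, and
$\norm{a\cdot\nabla G}{1;B_\eps}\le C$ by \eqref{main_ball1}. Hence
$\eps\norm{\Delta G}{1;\Omega\setminus B_\eps}\ge c|\ln\eps|-C$. Together with \eqref{low_mixed},
this gives \eqref{low_hess}.
\end{proof}

\section{Generalisations}\label{sec:general}
The Neumann conditions considered in \cite{FK22} can be treated by reflection. Let
$\Omega=\Omega'\times(0,1)$, where $\Omega'$ is a polyhedron in $\R^{n-1}$, or an interval if $n=2$.
Suppose that $a_n=0$ on the faces $x_n=0,1$. Impose homogeneous Neumann conditions on these faces
and Dirichlet conditions on the others, and assume unique solvability. Define $G$ and $G_k$ as
before, now in spaces of functions that vanish on the lateral boundary only. Then the bounds
\eqref{main} remain valid, with $\Omega\setminus B(x;\rho)$ in place of $\Omega_\rho$ and with $C$
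depending also on $\Omega'$.

To prove this, let $w=G_k$ and $N=1+\norm{w}{1;\Omega}$. Reflect $a_n$ oddly, and
$w,f_k,b,a_1,\dots,a_{n-1}$ evenly, across the planes $\xi_n\in\mathbb Z$. The extended field has
Lipschitz constant at most $2M$ and satisfies $|a_n|\le M$, and $L^*w=f_k$ in $\Omega'\times\R$.
For an integer $m\ge3$, let $\chi(\xi_n)$ be supported in $(-2m,2m)$ and equal to $1$ on $[-m,m]$,
with $|\chi'|+|\chi''|\le C/m$. Then $\chi w\in H^1_0(\Omega'\times(-2m,2m))$, and
\[
 L^*(\chi w)=\chi f_k+(a_n\chi'-\eps\chi'')\,w-2\eps\chi'\,\pt_nw .
\]
So the quantity $N_m$ defined for $\chi w$ by \eqref{w_def} is at most
$CmN+C\eps\norm{\nabla w}{1;\Omega}$. The gradient bound in Proposition~\ref{prop:w} does not depend
on the domain, and it gives
\[
 2m\norm{\nabla w}{1;\Omega}\le C\eps^{-1/2}\bigl(mN+\eps\norm{\nabla w}{1;\Omega}\bigr).
\]
Fixing $m$ sufficiently large, we get $\norm{\nabla w}{1;\Omega}\le C\eps^{-1/2}N$, and hence
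$N_m\le CN$. No point of $\Omega$ is closer to a mirror image of $x$ than to $x$, and in the
second-order bounds it suffices to consider $\rho\le1$. Proposition~\ref{prop:w} applied to
$\chi w$, followed by the limit $k\to\infty$, now gives the assertion.

We do not treat Neumann conditions on more general boundaries. Domains with slits violate the
exterior cone condition, so for them we obtain only part (i) of Theorem~\ref{thm:main}. We also make
no claim that the second-order bounds are sharp for $\rho\gg\eps$.

\end{document}
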